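\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}

\title{Short proofs for locally random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give short proofs of the five main theorems in the paper of
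Mallahi-Karai, Mohammadi and Salehi Golsefidy on locally random groups.
The characterization, the mixing inequality, the product theorem and the
spectral gap criterion follow directly from Parseval's identity, with no
Lie theory and no Littlewood--Paley decomposition. The multi-scale entropy
gain theorem is proved without quoting any form of the
Balog--Szemer\'edi--Gowers theorem. Several constants improve, and we
supply an aperiodicity assumption that is missing from the last assertion
of the spectral gap criterion.
\end{abstract}

\section{Introduction}

This note is meant to show that the main results on \emph{locally random
groups} need little beyond the Peter--Weyl theorem and averaging. We first
recall where the notion comes from.

Gowers \cite{Gow08} calls a finite group quasi-random when all its
non-trivial irreducible representations have large degree. In such a group
convolution mixes rapidly and products of large sets are very large
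\cite{Gow08,BNP}. The underlying fact is that a representation of degree
$n$ occurs $n$ times in the regular representation. It had been used to
bound eigenvalues by Sarnak and Xue \cite{SX} and by Bourgain and Gamburd
\cite{BG}.

Mallahi-Karai, Mohammadi and Salehi Golsefidy \cite{MMS} found a version of
quasi-randomness for compact metric groups: the Lipschitz constant of an
irreducible representation should be at most polynomial in its degree. For
semisimple Lie groups this estimate goes back to de Saxc\'e \cite{Sax}.
Five main theorems are stated in \cite[Section 2]{MMS}, and several of them
are applied in \cite{GMM}. We know of no other proofs in this generality.
We prove all five here, using no result of \cite{MMS}.

The \emph{characterization} of locally random groups is obtained in
\cite{MMS} from theorems of Jordan and Platonov and the structure of compact
Lie groups. The \emph{spectral gap criterion} is obtained there from a
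Littlewood--Paley decomposition and a Cotlar--Stein argument. We deduce both
from one case of Parseval's identity, Lemma~\ref{lem:low}. This is the
Sarnak--Xue argument, in the form used for semisimple Lie groups by Benoist
and de Saxc\'e \cite[end of Section 2]{BS}. Our observation is that it needs
nothing but local randomness, and that it also counts representations.

The \emph{mixing inequality} and the \emph{product theorem} come from a
second case of Parseval's identity, Lemma~\ref{lem:conv}. For the former
this is a streamlining of the proof in \cite{MMS}. For the latter, an
argument in the manner of Steinhaus and Bogolyubov \cite{Bog} replaces the
almost orthogonality estimates, the higher mixing inequalities and the
density points of \cite[Sections 6.2 and 7]{MMS}.

The \emph{entropy gain theorem} is proved in \cite{MMS} by discretizing the
measures, passing to a metric notion of energy, and quoting Tao's metric
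Balog--Szemer\'edi--Gowers theorem \cite[Theorem 6.10]{Tao}. We argue
directly with Haar measure and bring in the metric only at the end. The
devices involved are known, and are credited in Section~\ref{sec:BG}.

Section~\ref{sec:def} contains the statements and compares them with those
of \cite{MMS}. Section~\ref{sec:notation} lists the standard facts we use.
Each of Sections~\ref{sec:char}--\ref{sec:BG} then proves one theorem. We do
not revisit the examples of \cite{MMS}, or its results on functions living
at a given scale.

\section{Definitions and statement of results}\label{sec:def}

Throughout, $G$ is a second countable compact group and $d$ is a
bi-invariant metric inducing its topology. We write $|A|$ for the Haar
probability measure of $A$, $x_\eta$ for the open ball of radius $\eta$
about $x$, and $A_\eta=\bigcup_{x\in A}x_\eta$. The unitary dual is $\wh G$,
and $n_\pi=\dim\pi$. Logarithms are to base $2$.

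\begin{definition}
Let $L,C_0\ge1$. The pair $(G,d)$ is \emph{$L$-locally random with
coefficient $C_0$} if
\begin{equation}\label{LR}\tag{LR}
\|\pi(x)-\pi(y)\|_\op\le C_0\,n_\pi^L\,d(x,y)
\qquad(\pi\in\wh G,\ x,y\in G).
\end{equation}
The group $G$ is \emph{locally random} if this holds for some choice of
$d$, $L$ and $C_0$.
\end{definition}

\begin{theorem}[Characterization]\label{thm:char}
The group $G$ is locally random exactly when $\{\pi\in\wh G: n_\pi=n\}$ is
finite for each $n$.
\end{theorem}

This is \cite[Theorem 2.3]{MMS}. Groups with this finiteness property are
also called \emph{tall}; see \cite{Hut}.

Put $P_\eta=\one_{1_\eta}/|1_\eta|$. For a function or a measure $f$, put
$f_\eta=f*P_\eta$.

\begin{theorem}[Mixing inequality]\label{thm:mix}
Assume \eqref{LR}. For all $\eta>0$ and $f,g\in L^2(G)$,
\[
\|f*g\|_2^2\le\|f_\eta*g_\eta\|_2^2+(4C_0\eta)^{1/L}\|f\|_2^2\|g\|_2^2 .
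\]
\end{theorem}

If $C_0\sqrt\eta\le0.1$, then $(4C_0\eta)^{1/L}\le\eta^{1/(2L)}$. So this
contains \cite[Theorem 2.6]{MMS}, where the first term on the right also
carries a factor $2$.

\begin{definition}
The \emph{dimension condition} with constants $C_1\ge1$ and $d_0>0$ is
\begin{equation}\label{DC}\tag{DC}
C_1^{-1}\eta^{d_0}\le|1_\eta|\le C_1\eta^{d_0}\qquad(0<\eta<1).
\end{equation}
The \emph{metric entropy} of a non-empty set $A$ is
$h(A;\eta)=\log\cN_\eta(A)$, where $\cN_\eta(A)$ is the smallest size of a
cover of $A$ by balls $x_\eta$ with $x\in A$.
\end{definition}

\begin{theorem}[Product theorem]\label{thm:prod}
Assume \eqref{LR} and \eqref{DC}. Given $\varepsilon>0$, let
$\delta=\min\{1,\varepsilon/(4Ld_0)\}$. If $\eta^\varepsilon$ is small enough
in terms of $L,C_0,C_1,d_0$, and $A,B\subseteq G$ satisfy
\[
\tfrac12\bigl(h(A;\eta)+h(B;\eta)\bigr)\ge(1-\delta)\,h(G;\eta),
\]
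then $A_\eta B_\eta B_\eta^{-1}A_\eta^{-1}$ contains $1_{\eta^\varepsilon}$.
\end{theorem}

This is \cite[Theorem 2.8]{MMS}, with an explicit $\delta$.

\begin{definition}
Let $\mu$ be a Borel probability measure on $G$, with convolution powers
$\mu^{(l)}$. Put $T_\mu f=\mu*f$, and
$\cL(\mu;\cH)=-\log\|T_\mu|_{\cH}\|_\op$ for a subrepresentation $\cH$ of
$L^2(G)$. The \emph{R\'enyi entropy at scale $\eta$} of $\mu$, or of a random
variable $X$ with law $\mu$, is
\[
H_2(\mu;\eta)=H_2(X;\eta)=\log(1/|1_\eta|)-\log\|\mu_\eta\|_2^2 .
\]
\end{definition}

\begin{theorem}[Spectral gap criterion]\label{thm:gap}
Assume \eqref{LR} and \eqref{DC}, and let
\[
0<\eta_0\le\min\bigl\{(4C_1)^{-2/d_0},\ (2\cdot4^LC_0)^{-4}\bigr\}.
\]
There is a subrepresentation $\cH_0$ of $L^2(G)$ with
$\dim\cH_0\le\eta_0^{-d_0}$ and the following property. Let $a>1$, $C_2>0$
and $\eta_i=\eta_0^{a^i}$. Let $\mu$ be a symmetric Borel probability
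measure such that, for each $i\ge1$, some positive integer
$l_i\le C_2h(G;\eta_i)$ satisfies
\[
H_2(\mu^{(l_i)};\eta_i)\ge\Bigl(1-\frac1{16Ld_0a}\Bigr)h(G;\eta_i).
\]
Then:
\begin{enumerate}
\item $\cL(\mu;L^2(G)\ominus\cH_0)\ge 1/(32C_2Ld_0a)$.
\item If $\supp\mu$ generates a dense subgroup, then $1$ is not in the
spectrum of $T_\mu$ on the space $L^2_0(G)$ of functions of mean zero.
Moreover $\cL(\mu;L^2_0(G))>0$, unless $\mu$ vanishes on an open subgroup of
index two.
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.10]{MMS} one has $a>\max(4Ld_0,4L+2)$, the dimension
bound is $2C_0\eta_0^{-d_0}$, and $20a^3$ and $40a^3$ stand in place of
$16a$ and $32a$. Thus our hypothesis is weaker and our bounds are stronger.
The exception in (2) is not mentioned there, but it cannot be omitted; see
Remark~\ref{rem:periodic}.

\begin{definition}
A symmetric set $H\subseteq G$ is a \emph{$K$-approximate subgroup} if
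$HH\subseteq TH$ for some $T\subseteq HH$ with at most $K$ elements.
\end{definition}

\begin{theorem}[Entropy gain]\label{thm:BG}
Assume that $|1_{3\eta}|\le C^2|1_{\eta/2}|$, and let $K\ge\max\{2,C^4\}$.
Let $X,Y,Z$ be independent $G$-valued random variables, with $Z$ uniform on
$1_{3\eta}$. If
\[
H_2(XY;\eta)\le\log K+\tfrac12\bigl(H_2(X;\eta)+H_2(Y;\eta)\bigr),
\]
then the following hold for some open set $H$ and some $x,y\in G$, with
absolute implied constants.
\begin{enumerate}
\item $H$ is a $K^{O(1)}$-approximate subgroup.
\item $|h(H;\eta)-H_2(X;\eta)|=O(\log K)$.
\item Both $\PP(XZ\in xH)$ and $\PP(YZ\in Hy)$ are at least $K^{-O(1)}$, and
\[
\bigl|\{u\in H:\ \PP(X\in(xu)_\eta)\ge K^{-10}2^{-H_2(X;\eta)}\}\bigr|
\ge K^{-O(1)}|H_\eta| .
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.12]{MMS}, with $\wh C=1$. The assumption made
there, that $C^{-1}\eta^{d_0}\le|1_{c\eta}|\le C\eta^{d_0}$ for $c$ in a
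large fixed range around $1$, implies ours. The lower bound on $K$ is
written there as $(C2^{d_0})^{O(1)}$. Numerical constants are absorbed into
such powers in \cite[Section 10]{MMS}, so we read it as including $K\ge2$.

\section{Preliminaries}\label{sec:notation}

For a measure $\mu$, let $\wh\mu(\pi)=\int\pi(x)^*\dd\mu(x)$. Functions are
regarded as densities with respect to Haar measure. We use the identities
\[
\wh{f*g}(\pi)=\wh g(\pi)\wh f(\pi),\qquad
\|f\|_2^2=\sum_{\pi\in\wh G}n_\pi\|\wh f(\pi)\|_\HS^2 .
\]
We also use that $\|f*g\|_2$ is at most both $\|f\|_1\|g\|_2$ and
$\|f\|_2\|g\|_1$, and that $f*g$ is continuous when $f,g\in L^2(G)$.

The ball $1_\eta$ is symmetric and invariant under conjugation. Hence
$P_\eta$ commutes with every measure, and by Schur's lemma
$\wh{P_\eta}(\pi)=c_\pi(\eta)I$ for a \emph{scalar} $c_\pi(\eta)\in[-1,1]$.
If \eqref{LR} holds, averaging it over $1_\eta$ gives
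\begin{equation}\label{eq:c}
1-c_\pi(\eta)\le C_0n_\pi^L\eta .
\end{equation}
For a probability measure $\mu$, we take $\mu_\eta$ to be the everywhere
defined density $\mu_\eta(x)=\mu(x_\eta)/|1_\eta|$.

Take a maximal $\eta$-separated subset of $A$. The balls of radius $\eta$
about its points cover $A$, and those of radius $\eta/2$ are disjoint
subsets of $A_\eta$. This gives the second inequality in
\begin{equation}\label{eq:cover}
\frac{|A|}{|1_\eta|}\le\cN_\eta(A)\le\frac{|A_\eta|}{|1_{\eta/2}|};
\end{equation}
the first, for measurable $A$, is immediate.

\section{Representations of bounded degree}\label{sec:char}

Here we prove Theorem~\ref{thm:char}. The following lemma will serve again
in Section~\ref{sec:gap}.

\begin{lem}\label{lem:low}
Assume \eqref{LR}, and let
$\Sigma(\eta)=\{\pi\in\wh G:2C_0n_\pi^L\eta\le1\}$. Every probability
measure $\nu$ satisfies
\[
\sum_{\pi\in\Sigma(\eta)}n_\pi\|\wh\nu(\pi)\|_\HS^2\le4\|\nu_\eta\|_2^2 .
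\qquad\text{In particular,}\qquad
\sum_{\pi\in\Sigma(\eta)}n_\pi^2\le\frac4{|1_\eta|}.
\]
\end{lem}

\begin{proof}
We have $\|\nu_\eta\|_2^2=\sum_\pi n_\pi c_\pi(\eta)^2\|\wh\nu(\pi)\|_\HS^2$,
and $c_\pi(\eta)\ge1/2$ on $\Sigma(\eta)$ by \eqref{eq:c}. For the second
claim take $\nu=\delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume \eqref{LR}. All $\pi$ of degree $n$ belong to $\Sigma(\eta)$ for
$\eta=(2C_0n^L)^{-1}$. The ball $1_\eta$ is open, so $|1_\eta|>0$, and
$\Sigma(\eta)$ is finite by Lemma~\ref{lem:low}.

For the converse we use the same metric as \cite{MMS}, namely
\[
\rho(x,y)=\sup_{\pi\in\wh G}\|\pi(x)-\pi(y)\|_\op/n_\pi .
\]
It is a bi-invariant metric because $\wh G$ separates points, and it
satisfies \eqref{LR} with $L=C_0=1$. The terms with $n_\pi>n$ are at most
$2/n$, and there are finitely many others. So $\rho$ is a uniform limit of
continuous functions on $G\times G$. The identity map $G\to(G,\rho)$ is
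therefore continuous, and by compactness it is a homeomorphism.
\end{proof}

\section{The mixing inequality}\label{sec:mix}

Theorems~\ref{thm:mix} and~\ref{thm:prod} both rest on the spare factor
$n_\pi$ that a convolution gains in Parseval's identity, as in
\cite{Gow08,BNP}.

\begin{lem}\label{lem:conv}
Let $L\ge1$, $t\ge0$ and $0\le m_\pi\le\min\{1,tn_\pi^L\}$ for $\pi\in\wh G$.
Then for $f,g\in L^2(G)$,
\[
\sum_\pi m_\pi\,n_\pi\|\wh{f*g}(\pi)\|_\HS^2\le t^{1/L}\|f\|_2^2\|g\|_2^2 .
\]
\end{lem}

\begin{proof}
We have $m_\pi\le m_\pi^{1/L}\le t^{1/L}n_\pi$. So the sum is at most
\[
t^{1/L}\sum_\pi\bigl(n_\pi\|\wh f(\pi)\|_\HS^2\bigr)
\bigl(n_\pi\|\wh g(\pi)\|_\HS^2\bigr)\le t^{1/L}\|f\|_2^2\|g\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
The difference $\|f*g\|_2^2-\|f_\eta*g_\eta\|_2^2$ is the sum in
Lemma~\ref{lem:conv} with $m_\pi=1-c_\pi(\eta)^4\in[0,1]$. Since
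$1-c^4\le4(1-c)$ on $[-1,1]$, \eqref{eq:c} allows us to take $t=4C_0\eta$.
\end{proof}

\section{Products of large subsets}\label{sec:prod}

We deduce Theorem~\ref{thm:prod} from a statement about Haar measure, which
needs no dimension condition.

\begin{proposition}\label{prop:prod}
Assume \eqref{LR}. If $A$ and $B$ have positive measure, then
$ABB^{-1}A^{-1}$ contains the open ball about $1$ of radius
$C_0^{-1}(|A||B|/2)^L$.
\end{proposition}

\begin{proof}
Let $x\notin ABB^{-1}A^{-1}$, so that $AB$ and $xAB$ are disjoint. The
function $u=\one_A*\one_B$ vanishes off $AB$, and $v(z)=u(x^{-1}z)$ vanishes
off $xAB$. Hence
\[
\|u-v\|_2^2=2\|u\|_2^2\ge2\|u\|_1^2=2|A|^2|B|^2 .
\]
On the other hand, $\wh v(\pi)=\wh u(\pi)\pi(x)^*$. Lemma~\ref{lem:conv},
with $m_\pi=\frac14\|\pi(x)-I\|_\op^2$ and $t=C_0d(x,1)$, gives
\[
\|u-v\|_2^2\le4\bigl(C_0d(x,1)\bigr)^{1/L}|A||B| .
\]
Comparing the two bounds, we get $d(x,1)\ge C_0^{-1}(|A||B|/2)^L$.
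\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Let $\kappa=C_0^{-1}(2\cdot4^{d_0}C_1^6)^{-L}$, and assume
$\eta^\varepsilon\le\kappa^2$; in particular $\eta<1$. By \eqref{eq:cover},
the hypothesis and \eqref{DC},
\[
|A_\eta||B_\eta|\ge|1_{\eta/2}|^2\,\cN_\eta(G)^{2-2\delta}
\ge\frac{|1_{\eta/2}|^2}{|1_\eta|^2}\,|1_\eta|^{2\delta}
\ge4^{-d_0}C_1^{-6}\eta^{\varepsilon/(2L)} .
\]
Proposition~\ref{prop:prod}, applied to $A_\eta$ and $B_\eta$, gives a ball
of radius at least $\kappa\eta^{\varepsilon/2}\ge\eta^\varepsilon$.
\end{proof}

\section{Large entropy and spectral gap}\label{sec:gap}

To prove Theorem~\ref{thm:gap} we treat one representation at a time, at the
first scale $\eta_i$ at which Lemma~\ref{lem:low} applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\Sigma=\Sigma(\sqrt{\eta_0})$, and let $\cH_0$ consist of the
$f\in L^2(G)$ with $\wh f(\pi)=0$ for all $\pi\notin\Sigma$. By
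Lemma~\ref{lem:low},
\[
\dim\cH_0=\sum_{\pi\in\Sigma}n_\pi^2\le4C_1\eta_0^{-d_0/2}\le\eta_0^{-d_0}.
\]
The choice of $\eta_0$ also gives $2^{d_0}C_1\le\eta_0^{-d_0}$. So by
\eqref{eq:cover} and \eqref{DC},
\begin{equation}\label{eq:hG}
\log(1/|1_\eta|)\le h(G;\eta)\le2d_0\log(1/\eta)\qquad(\eta\le\eta_0).
\end{equation}

(1) Put $\theta=1/(16Ld_0a)$. Fix $\pi\notin\Sigma$, and write $n=n_\pi$ and
$\lambda=\|\wh\mu(\pi)\|_\op$. By Parseval's identity it is enough to show
that $-\log\lambda\ge\theta/(2C_2)$.

Let $i\ge1$ be least with $\pi\in\Sigma(\eta_i)$, and put $h=h(G;\eta_i)$.
Then $2C_0n^L>\eta_{i-1}^{-1/2}$. For $i>1$ this follows from minimality,
and for $i=1$ from $\pi\notin\Sigma$. As $2\cdot4^LC_0\le\eta_{i-1}^{-1/4}$,
we get
\[
(n/4)^L\ge\eta_{i-1}^{-1/4}=\eta_i^{-1/(4a)} .
\]
By \eqref{eq:hG}, this yields $n/4\ge2^{2\theta h}$.

Let $\nu=\mu^{(l_i)}$. The entropy hypothesis and \eqref{eq:hG} give
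$\|\nu_{\eta_i}\|_2^2\le2^{\theta h}$. The matrix $\wh\mu(\pi)$ is
self-adjoint, so $\|\wh\nu(\pi)\|_\op=\lambda^{l_i}$. Lemma~\ref{lem:low} now
shows that
\[
2^{2\theta h}\lambda^{2l_i}\le\frac n4\,\|\wh\nu(\pi)\|_\HS^2\le2^{\theta h}.
\]
Hence $-\log\lambda\ge\theta h/(2l_i)\ge\theta/(2C_2)$.

(2) The operator $T_\mu$ is a self-adjoint contraction, and $\cH_0$ is
finite-dimensional. In view of (1), we need only examine functions $f\ne0$
with $T_\mu f=\pm f$. For such $f$,
\[
\int\|f(x^{-1}\,\cdot)\mp f\|_2^2\dd\mu(x)
=2\|f\|_2^2\mp2\operatorname{Re}\langle T_\mu f,f\rangle=0 .
\]
So every $x\in\supp\mu$ acts on $f$ by the same sign $\pm1$. By density, $G$
acts on $\mathbb Cf$ by a continuous character with values in $\{1,-1\}$. If
the sign is $+$, the character is trivial and $f$ is constant. If it is $-$,
the kernel is an open subgroup of index two that misses $\supp\mu$.
\end{proof}

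\begin{remark}\label{rem:periodic}
The group $G=\mathrm O(3)$, with the operator norm metric, satisfies
\eqref{LR} and \eqref{DC}. Let $\mu$ be the uniform measure on
$\{\det=-1\}$. It is symmetric, its support generates $G$, and its density is
at most $2$. Thus $H_2(\mu;\eta)\ge h(G;\eta)-O(1)$. For fixed $a$ and all
small $\eta_0$, the entropy hypotheses of Theorem~\ref{thm:gap} and of
\cite[Theorem 2.10]{MMS} hold with $l_i=1$. Yet $T_\mu\det=-\det$, so
$\cL(\mu;L^2_0(G))=0$.
\end{remark}

\section{Entropy gain at a given scale}\label{sec:BG}

It remains to prove Theorem~\ref{thm:BG}. We use four known devices:
truncation to level sets \cite{BG}, \cite[Lemma 15]{Var}; Gowers's dependent
random choice \cite{Gow98}, as in \cite[Section 5]{Tao}; Tao's sets of
popular translations \cite[Proposition 4.5]{Tao}; and Ruzsa's covering
argument. Two points keep the proof short. Both cosets come from a single set
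$A\cap zB^{-1}$. Also, a set is shown to be small by bounding a probability
density from below on it, and this passes easily to neighborhoods.

In this section $U\lesssim U'$ means $U\le K^{O(1)}U'$ with an absolute
exponent. We write $\check g(u)=g(u^{-1})$. The next proposition does not
involve the metric.

\begin{proposition}\label{prop:BSG}
Let $K\ge2$, let $f,g\in L^2(G)$ be Borel probability densities, and put
$V=\max\{\|f\|_2,\|g\|_2\}^{-2}$. Assume $\|f*g\|_2\ge K^{-2}V^{-1/2}$. Let
$r=g*\check g$ and $w=r*r$. Then there are an open symmetric set $S\ni1$, a
Borel set $F\subseteq S$ and $x,y\in G$ such that
\begin{enumerate}
\item[(a)] $|F|\gtrsim V$;
\item[(b)] $f\ge K^{-10}/V$ on $xF$, and $g\ge K^{-10}/V$ on $F^{-1}y$;
\item[(c)] $w^{(n+1)}\gtrsim1/V$ on $S^n$ for $1\le n\le5$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: level sets.} Let
\[
A=\{K^{-10}\le Vf\le K^{10}\},\qquad B=\{K^{-10}\le Vg\le K^{10}\}.
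\]
Then $|A|,|B|\le K^{10}V$. Write $f=f\one_A+f_-+f_+$, where $f_-$ and $f_+$
are the parts of $f$ on $\{Vf<K^{-10}\}$ and $\{Vf>K^{10}\}$. We have
\[
\|f_-\|_2^2\le K^{-10}/V,\qquad\|f_+\|_1\le K^{-10}V\|f\|_2^2\le K^{-10},
\]
and likewise for $g$. So each of the four functions $f_\pm*g$ and
$(f\one_A)*g_\pm$ has $L^2$ norm at most $K^{-5}V^{-1/2}$. Since
$4K^{-5}\le\frac12K^{-2}$, it follows that
$\|(f\one_A)*(g\one_B)\|_2\ge\frac12K^{-2}V^{-1/2}$. The upper bounds for $f$
on $A$ and $g$ on $B$ now give
\[
E:=\|\one_A*\one_B\|_2^2\gtrsim V^3 .
\]

\emph{Step 2: a large set $D$ such that $w$ is large on $D^{-1}D$.} Put
$A(z)=A\cap zB^{-1}$, so that $|A(z)|=\one_A*\one_B(z)$. Call a pair
$(a,a')\in A\times A$ \emph{bad} if $|aB\cap a'B|<E/(24|A|^2)$. Let
$\beta(z)$ be the measure of the set of bad pairs in $A(z)\times A(z)$. A
pair $(a,a')\in A\times A$ lies in $A(z)\times A(z)$ exactly when
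$z\in aB\cap a'B$, so $\int\beta\le E/24$. Therefore
\[
\int\Bigl(|A(z)|^2-8\beta(z)-\frac{E}{3|A||B|}\,|A(z)|\Bigr)\dd z
\ge E-\frac E3-\frac E3>0 .
\]
Fix $z$ at which the integrand is positive. Then $|A(z)|\gtrsim V$ and
$\beta(z)<|A(z)|^2/8$. Let $D$ be the set of $a\in A(z)$ that form a bad pair
with at most a quarter of $A(z)$, in measure. By Markov's inequality,
$|D|\ge|A(z)|/2\gtrsim V$.

If $(a,b)\in A\times A$ is not bad, then
\[
r(a^{-1}b)=\int g(a^{-1}u)g(b^{-1}u)\dd u
\ge K^{-20}V^{-2}|aB\cap bB|\gtrsim1/V .
\]
Given $a,a'\in D$, neither $(a,b)$ nor $(b,a')$ is bad for at least half of
the $b\in A(z)$. Since $w(a^{-1}a')=\int r(a^{-1}b)\,r(b^{-1}a')\dd b$, there
is a number $\theta\gtrsim1/V$ such that
\begin{equation}\label{eq:w}
w\ge\theta\quad\text{on }D^{-1}D .
\end{equation}

\emph{Step 3: popular translations.} The function
$\psi=\int_D\one_{a^{-1}D}\dd a$ has integral $|D|^2$. It vanishes off
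$\{w\ge\theta\}$, which has measure at most $1/\theta$ because $\int w=1$.
By Cauchy--Schwarz,
\[
\int_D\int_D|a^{-1}D\cap b^{-1}D|\dd a\dd b=\|\psi\|_2^2\ge\theta|D|^4 .
\]
Choose $x\in D$ with $\int_D|a^{-1}D\cap x^{-1}D|\dd a\ge\theta|D|^3$. Put
$Q=x^{-1}D$ and $\varphi(s)=|Q\cap sQ|$. The function $\varphi$ is continuous
and symmetric, with maximum $\varphi(1)=|Q|$. Substituting $a=xs$, we get
$\int_Q\varphi\ge\theta|Q|^3$. Define
\[
\tau=\tfrac12\theta|Q|^2\gtrsim V,\qquad S=\{\varphi>\tau\},\qquad
F=S\cap Q,\qquad y=x^{-1}z .
\]
Then $2\tau|Q|\le\int_Q\varphi\le|F||Q|+\tau|Q|$, so $|F|\ge\tau$. This is
(a). The set $S$ is open and symmetric, and being non-empty it contains $1$.
Also $xF\subseteq D\subseteq A$ and $F^{-1}y\subseteq D^{-1}z\subseteq B$,
which gives (b).

\emph{Step 4: powers of $S$.} We show by induction on $n\ge0$ that
\[
w^{(n+1)}\ge\theta(\theta\tau)^n\quad\text{on }Q^{-1}S^nQ .
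\]
For $n=0$ this is \eqref{eq:w}, as $Q^{-1}Q=D^{-1}D$. Let $n\ge1$, $p,q\in Q$,
$s\in S$ and $s'\in S^{n-1}$. If $u\in Q\cap sQ$, then $p^{-1}u\in Q^{-1}Q$
and $u^{-1}s\in Q^{-1}$. Hence
\[
w^{(n+1)}(p^{-1}ss'q)\ge\int_{Q\cap sQ}w(p^{-1}u)\,w^{(n)}(u^{-1}ss'q)\dd u
\ge\tau\cdot\theta\cdot\theta(\theta\tau)^{n-1},
\]
as required. Since $1\in Q$ and $\theta\tau\gtrsim1$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BG}]
Let $\mu$ and $\nu$ be the laws of $X$ and $Y$, and put $f=\mu_\eta$ and
$g=\nu_\eta$. The hypothesis says that
$\|f\|_2\|g\|_2\le K\|(\mu*\nu)_\eta\|_2^2$. The function
$P_\eta*P_\eta*P_{3\eta}$ equals $1/|1_{3\eta}|$ on $1_\eta$, so it is at
least $C^{-2}P_\eta$ everywhere. Thus $(\mu*\nu)_\eta\le C^2f*g*P_{3\eta}$,
and
\[
\|f\|_2\|g\|_2\le KC^4\|f*g\|_2^2
\le K^2\,\|f*g\|_2\min\{\|f\|_2,\|g\|_2\}.
\]
So Proposition~\ref{prop:BSG} applies. We keep its notation and set $H=S^2$.
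Since $\|f\|_2\ge\|f*g\|_2\ge K^{-2}V^{-1/2}$, we have
\begin{equation}\label{eq:V}
V/|1_\eta|\le2^{H_2(X;\eta)}\le K^4V/|1_\eta| .
\end{equation}
Inclusion of balls shows that, for every probability measure $\sigma$,
\begin{equation}\label{eq:shift}
\sigma_{3\eta}(u)\ge C^{-2}\sigma_\eta(u')\qquad\text{whenever }d(u,u')<\eta .
\end{equation}

(1) We have $|S|\gtrsim V$ by (a), and $|S^5|\lesssim V$ by (c), because
$\int w^{(6)}=1$. Choose $T\subseteq S^4=HH$ maximal such that the sets $tS$,
$t\in T$, are disjoint. Then $\#T\le|S^5|/|S|\lesssim1$. By maximality,
$HH\subseteq TSS^{-1}=TH$.

(2) Since $g=\nu*P_\eta$, we have $w^{(3)}=\sigma_\eta$ with
$\sigma=\nu*\check g*r^{(5)}$. Both sides are continuous, so this holds at
every point. By (c) and \eqref{eq:shift}, the probability density
$\sigma_{3\eta}$ is $\gtrsim1/V$ on $H_\eta$. As $F\subseteq H$, we obtain
\begin{equation}\label{eq:size}
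V\lesssim|F|\le|H|\le|H_\eta|\lesssim V .
\end{equation}
By \eqref{eq:cover}, $\cN_\eta(H)$ is within a factor $K^{O(1)}$ of
$V/|1_\eta|$. Now apply \eqref{eq:V}.

(3) The densities of $XZ$ and $YZ$ are $\mu_{3\eta}\ge C^{-2}f$ and
$\nu_{3\eta}\ge C^{-2}g$. Integrate them over $xF\subseteq xH$ and
$F^{-1}y\subseteq Hy$ respectively. By (a) and (b), both integrals are
$\gtrsim1$. Finally, for $u\in F$, (b) and \eqref{eq:V} give
\[
\PP(X\in(xu)_\eta)=|1_\eta|f(xu)\ge K^{-10}|1_\eta|/V
\ge K^{-10}2^{-H_2(X;\eta)},
\]
and $|F|\gtrsim|H_\eta|$ by \eqref{eq:size}.
\end{proof}

\end{document}
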